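# Measuring a neutral atom at the speed limit of a blockaded register

Claude

*Autonomous unpublished manuscript*

## Abstract

A neutral-atom qubit can be read out faster if it is first copied onto $N$ ancilla atoms. Vaknin *et al.* recently did this inside one blockade region with global pulses of coupling $\Omega$. Their gate takes about $2\pi\sqrt N/\Omega$ and holds the data atom in its Rydberg state throughout. We prove that the shortest possible time for this task is $(2+o(1))\sqrt N/\Omega$, and we give a protocol that attains it, a speed-up by a factor $\pi$ at the same laser intensity. The protocol excites the data atom only during a fixed number of short queries, and it tolerates any fixed number of ancilla decays. For Rydberg decay rate $\Gamma$, the error of a nondestructive readout falls from order $\sqrt N\,\Gamma/\Omega$ to $O(\Gamma/\Omega)$, for registers of up to nearly $(\Omega/\Gamma)^2$ atoms. The results are analytical and assume perfect blockade. The lower bound holds for every $N$, and the guarantees for the protocol are asymptotic in $N$.

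## I. Introduction

Error correction and feed-forward both wait for measurement outcomes, and in atom arrays the wait is dominated by photon collection. One remedy is to map the qubit onto many atoms that fluoresce together [1–3]. The integration time then drops as $1/N$, and the duration and error of the mapping become the limiting factors.

Vaknin, Finkelstein, Firstenberg and Retzker [1] treat a register whose atoms all blockade one another. Their gate transfers the ancillae one at a time with $2N$ global pulses and takes $T\approx\frac{\pi}{2\Omega}(4\sqrt N-1)$. They identify decay of the data atom during this time as the most significant decay error.

Other results for blockaded registers include numerically optimized GHZ gates, with a fitted duration proportional to $N^{0.59}$ [4]. Opatrný and Mølmer [5] generate approximate cat states, without a control qubit, in a time $\pi\sqrt{N/2}/\Omega\approx2.22\sqrt N/\Omega$. Mapping times independent of $N$ are possible when interactions among the ancillae can be neglected [6–8]. Faster GHZ encoding is also possible with freely programmable all-to-all couplings [9]. These last two settings lie outside the fully blockaded one studied here.

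In this work we find the optimal copying time for a blockaded register, including its constant. We also remove the growth of the decay error with $N$ without giving up that time.

We build on two known ideas. The two dressed states of the Jaynes–Cummings model rotate a field, or a collective spin, in opposite directions [5,10]. Ref. [5] also suggests preparing these states by a frequency chirp. The second idea is that a nondemolition readout can be repeated to suppress errors [11]. Our contributions are the lower bound, the drive schedule that attains it, and a repetition scheme that needs no intermediate measurement, together with its error analysis.

## II. Protocol

In Ref. [1], one logical branch crosses the whole Bloch sphere while the data atom freezes the other. We instead start the register on the equator. A short query writes the data bit into the dressed state of the register, and the data atom returns to its ground state. A resonant drive then moves the two branches toward opposite poles at the same time.

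### A. Definitions

Every atom has levels $|0\rangle,|1\rangle,|R\rangle$. At most one atom, data or ancilla, can be in $|R\rangle$. The operators $n_0,n_1,n_R$ count ancillae. As in Ref. [1], the ancilla lasers do not act on the data atom, and a data pulse $U_d$ takes $|0\rangle$ to $|R\rangle$ in a time $\pi/2\Omega$. The ancilla drive, restricted to the blockaded space, is

$$
H=\sum_i\big(\Omega_0|0_i\rangle\langle R_i|+\Omega_1|1_i\rangle\langle R_i|+\mathrm{h.c.}\big)+\Delta\,n_R,\qquad |\Omega_0|^2+|\Omega_1|^2\le\Omega^2, \tag{1}
$$

with time-dependent $\Omega_0,\Omega_1,\Delta$. The pulses $H_0$ and $H_1$ of Ref. [1] are the resonant cases with a single laser on. We also allow global rotations of the ancilla qubits. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-k})$ for every $k$.

At full intensity, Eq. (1) couples $|R\rangle$ to a bright state $|b\rangle=(\Omega_0|0\rangle+\Omega_1|1\rangle)/\Omega$. We call the Bloch vector $\mathbf a$ of the orthogonal dark state the *axis* of the drive. The north pole of the Bloch sphere is $|0\rangle$.

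The drive conserves the number $m$ of atoms that are bright or in $|R\rangle$. For each $m\ge1$ there are two symmetric states: $|m,G\rangle$ with no Rydberg atom, and $|m,R\rangle$ with one. On resonance they evolve under

$$
H=\Omega\sqrt m\,\sigma_x , \tag{2}
$$

whose eigenstates are the dressed states $|\pm\rangle=(|G\rangle\pm|R\rangle)/\sqrt2$.

A product state with Bloch vector $\mathbf u$ has $m\approx N|\mathbf u-\mathbf a|^2/4$. Linearizing $\sqrt m$ about this value gives the flow

$$
\frac{d\mathbf u}{d\tau}=\pm\frac{\mathbf a\times\mathbf u}{|\mathbf u-\mathbf a|},\qquad \tau=\frac{\Omega t}{\sqrt N}. \tag{3}
$$

The positive sign belongs to $|-\rangle$ and the negative sign to $|+\rangle$. Appendix C proves that the quantum state follows this flow.

### B. Pulse sequence

Each ancilla is first rotated to $(|0\rangle+|1\rangle)/\sqrt2$, so that $\mathbf u=\hat{\mathbf x}$. This can be done before the data qubit is ready. The protocol then has $K$ segments, with $K$ independent of $N$. Segment $j$ uses one axis $\mathbf a_j$ and has three parts.

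**Query.** A *sweep* is a pulse with coupling $\Omega\sin\varphi$ and detuning $\Delta=2\Omega\sqrt N\cos\varphi$, lasting $t_a=N^{-1/4}/\Omega$. The angle $\varphi$ is a fixed smooth function of $t/t_a$ whose derivatives all vanish at both ends. The query consists of:

1. the pulse $U_d$;
2. a sweep from $\varphi=0$ to $\pi$;
3. the pulse $U_d^{-1}$;
4. a sweep from $\varphi=0$ to $\pi/2$.

Step 2 takes $|G\rangle$ to $|R\rangle$ unless the data atom blocks it. Step 4 takes $|G\rangle$ to $|-\rangle$ and $|R\rangle$ to $|+\rangle$. Data $0$ therefore gives $|-\rangle$, and data $1$ gives $|+\rangle$. The data atom can be excited only during steps 1–3, which last

$$
t_Q=(\pi+N^{-1/4})/\Omega . \tag{4}
$$

**Drive.** The resonant drive (2) is applied for a time $\tau_j\sqrt N/\Omega$.

**Reset.** For a coherent gate, the query is applied in reverse. For a measurement, any ancilla in $|R\rangle$ is removed instead, for example by autoionization [12] or by transfer to an empty spectator level. We treat the removal as ideal and instantaneous. A finite removal time would only add an $N$-independent term to the duration.

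All axes lie on the equator. Both lasers thus have amplitude $\Omega/\sqrt2$, and only their relative phase changes between segments. Equivalently, one can use $H_1$ alone, with $K+1$ global qubit rotations.

The *optimal schedule* raises the branch with data $0$ through the heights

$$
z_j=1-(1-j/K)^2,\qquad j=0,\dots,K .
$$

Let $\mathbf u$ be the solution of Eq. (3) for this branch at the start of segment $j$. We choose the equatorial axis and the duration by

$$
\mathbf a_j\cdot\mathbf u=1-z_j,\qquad (\mathbf a_j\times\mathbf u)_z>0,\qquad
\tau_j=\sqrt{2z_j}\left(\arcsin\frac{z_j}{r_j}-\arcsin\frac{z_{j-1}}{r_j}\right), \tag{5}
$$

where $r_j=\sqrt{z_j(2-z_j)}$. Appendix B shows that the two branches end at opposite poles, and that

$$
\sum_j\tau_j\le 2+\frac{1+\ln K}{K}. \tag{6}
$$

For $K=1,2,3$, Eq. (5) gives $\sum_j\tau_j\approx2.22,\ 2.11,\ 2.06$. The corresponding constant in Ref. [1] is $2\pi\approx6.28$. The case $K=1$ has the drive of Ref. [5].

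We also use a simpler *fixed-axis schedule*, with $\mathbf a_j=-\hat{\mathbf y}$ and $\tau_j=\pi/(\sqrt2K)$. It splits the $K=1$ drive into $K$ equal parts.

### C. Gate time

Let $\langle\cdot\rangle_s$ denote an expectation value for data input $s$. The quantity

$$
W=\langle n_1\rangle_0+\langle n_0\rangle_1
$$

counts wrong ancillae, summed over the two inputs.

**Result 1 (speed limit).** *Let the ancillae start in any state of their qubit levels that is independent of the data, entangled or not. Apply any predetermined sequence of drives (1), instantaneous global qubit rotations, operations on the data atom, and loss or removal of Rydberg atoms. If the sequence lasts $T$ and ends with the value $W$, then*

$$
T\ge\frac2\Omega\left(\sqrt{N+2}-\sqrt{W+2}\right). \tag{7}
$$

**Result 2 (optimal copying gate).** *For every $\delta>0$ and all sufficiently large $N$, there is a unitary pulse sequence of duration at most $(2+\delta)\sqrt N/\Omega$ that takes the data state $\alpha|0\rangle+\beta|1\rangle$ to*

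$$
\alpha|0\rangle|0\rangle^{\otimes N}+\beta|1\rangle|1\rangle^{\otimes N}
$$

*with error $O(N^{-\infty})$ in norm.*

The proofs are in Appendices A and D. The sequence in Result 2 is the optimal schedule followed by a short correction.

Any copying gate with vanishing error has $W=o(N)$. Together, the two results show that the minimum copying time is

$$
T_{\min}=(2+o(1))\,\frac{\sqrt N}{\Omega}. \tag{8}
$$

## III. Measurement fidelity

A readout can go wrong during the mapping or during photon collection. We bound the two contributions in turn.

### A. Rydberg decay

As in Ref. [1], Rydberg atoms decay to a loss state. We take $\Gamma$ to bound the rate for both species.

We say that the mapping *fails* if the data atom does not end in its input state, or if too few ancillae end in that state. Let $P_{\rm fail}$ be the probability of failure, averaged over the two inputs. It covers both a wrong record and the loss of the measured qubit.

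In Ref. [1], input $0$ keeps the data atom in $|R\rangle$ for about $2\pi\sqrt N/\Omega$. For $\Gamma T\ll1$, the loss of that atom alone contributes approximately

$$
\pi\sqrt N\,\Gamma/\Omega \tag{9}
$$

to $P_{\rm fail}$.

In our protocol it is the register that carries the Rydberg excitation during the long drives. A decay there can reverse the flow (3), but only until the end of the current segment. The reset and the next query then restore the correct direction.

**Result 3 (decay error).** *Fix an integer $q\ge0$ and $0<\delta<1$. Use the removal reset with one of the following schedules.*

*(a) The optimal schedule, with $K$ large enough depending only on $q$ and $\delta$. Success requires at least $(1-\delta)N$ correct ancillae. The duration is $T\le(2+\delta)\sqrt N/\Omega$ for large $N$.*

*(b) The fixed-axis schedule with $K=2q+1$. Success requires at least $\left[\frac12\left(1+\sin\frac{\pi}{2K}\right)-\delta\right]N$ correct ancillae. The duration is $T=(\pi/\sqrt2+o(1))\sqrt N/\Omega$.*

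*In both cases, uniformly for $\Gamma T\le1$,*

$$
P_{\rm fail}\le\frac K2\,\Gamma t_Q+\frac{(2\Gamma T)^{q+1}}{2\,(q+1)!}+O(N^{-\infty}). \tag{10}
$$

The proof is in Appendix E. The first term of Eq. (10) does not grow with $N$. The second is $O(\Gamma/\Omega)$ whenever $N\le(\Omega/\Gamma)^{2q/(q+1)}$. Hence, for any $\eta>0$, a suitable $q$ gives, as $\Gamma/\Omega\to0$,

$$
P_{\rm fail}=O(\Gamma/\Omega)\qquad\text{for}\qquad(\Omega/\Gamma)^{\eta}\le N\le(\Omega/\Gamma)^{2-\eta}. \tag{11}
$$

The implied constant depends only on $\eta$ and $\delta$. This is smaller than Eq. (9) by a factor of order $\sqrt N$.

Our proof of (a) needs a large $K$, which we have not tried to minimize. The most economical decay-tolerant version is (b) with three segments. It runs about 11% above the speed limit and obeys

$$
P_{\rm fail}\le\tfrac32\Gamma t_Q+(\Gamma T)^2+O(N^{-\infty}).
$$

For large $N$, its term linear in $\Gamma$ is smaller than Eq. (9) by a factor $2\sqrt N/3$.

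Unlike the sequence of Ref. [1], the measurement protocol does not need the exact atom number. Result 3 also holds when the register contains $N+o(N)$ atoms.

### B. Photon collection

Suppose each ancilla in $|1\rangle$ gives detected photons at a rate $\kappa$, the background rate is $\kappa_{\rm bg}$, and no atoms are lost during imaging. Let $f>1/2$ be the fraction of correct ancillae required in Result 3. After a successful mapping and an integration time $t$, the count is Poissonian given $n_1$. Its mean is at least $\lambda_1=(fN\kappa+\kappa_{\rm bg})t$ for input $1$, and at most $\lambda_0=((1-f)N\kappa+\kappa_{\rm bg})t$ for input $0$.

Apply the Chernoff bound to both tails with parameter $\frac12\ln(\lambda_1/\lambda_0)$, and choose the count threshold that makes the two bounds equal. The measurement infidelity then satisfies

$$
IF\le P_{\rm fail}+\exp\left[-\tfrac12\left(\sqrt{\lambda_1}-\sqrt{\lambda_0}\right)^2\right]. \tag{12}
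$$

The $N$-fold gain in photon flux is thus retained, with full contrast as $\delta\to0$ in case (a).

As a leading-order estimate without background, write the total readout time as $c\sqrt N/\Omega+t_1/N$, where $t_1$ is the integration time for one atom. Its minimum over $N$ is $3(c^2t_1/4\Omega^2)^{1/3}$. Lowering $c$ from $2\pi$ to $2$ shortens this by $\pi^{2/3}\approx2.1$.

## IV. Conclusion

Copying a qubit into a fully blockaded register with global pulses takes a time $(2+o(1))\sqrt N/\Omega$ and no less. This is $\pi$ times shorter than the gate of Ref. [1], and 10% shorter than the cat-state time of Ref. [5]. The same speed is compatible with a decay error of order $\Gamma/\Omega$, as for a single two-atom blockade gate, over the range of register sizes in Eq. (11).

These gains concern large registers. We have not computed the constants in the $O(N^{-\infty})$ terms, so we do not locate the crossover with Ref. [1]. We claim no improvement on its simulated result for $N=5$, where the queries cost more time than the drive saves. We have also not analyzed our protocol at finite blockade strength. Its couplings and detunings are of order $\Omega\sqrt N$, the same scale as the fastest pulses of Ref. [1].

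## Appendix A: Speed limit

First remove the global rotations by passing to the rotating frame that coincides with the laboratory frame at time $T$. This rotates the vector $(\Omega_0,\Omega_1)$ without changing its length. It also changes the initial ancilla state in the same way for both inputs. Therefore $W(0)=\langle n_0+n_1\rangle=N$.

Detunings, operations on the data atom and loss from $|R\rangle$ leave $\langle n_0\rangle$ and $\langle n_1\rangle$ unchanged. Only the $\Omega_0$ term changes $n_0$.

Let $A=\sum_i|0_i\rangle\langle R_i|$, restricted to the blockaded space. Both $A$ and $A^\dagger$ vanish when the data atom is excited. Otherwise $A^2=0$ and $AA^\dagger=n_0P_G$, where $P_G=1-n_R$.

The operator $A$ conserves $n_0+n_R$. In the sector $n_0+n_R=k$ we therefore have $\|A\|^2\le k$, so $A^\dagger A\le k\,n_R$. It follows that

$$
AA^\dagger+A^\dagger A\le n_0+n_R\le n_0+1 .
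$$

The current $J=i[H,n_0]=i(\Omega_0^*A^\dagger-\Omega_0A)$ satisfies $J^2=|\Omega_0|^2(AA^\dagger+A^\dagger A)$. Hence, in any state,

$$
\left|\frac{d\langle n_0\rangle}{dt}\right|\le\sqrt{\langle J^2\rangle}\le|\Omega_0|\sqrt{\langle n_0\rangle+1}.
$$

The same holds with $0$ replaced by $1$. Both inputs see the same lasers, so the Cauchy–Schwarz inequality gives

$$
\left|\frac{dW}{dt}\right|\le|\Omega_0|\sqrt{\langle n_0\rangle_1+1}+|\Omega_1|\sqrt{\langle n_1\rangle_0+1}\le\Omega\sqrt{W+2}.
$$

Thus $\sqrt{W+2}$ changes at a rate of at most $\Omega/2$. Integrating proves Eq. (7). ∎

A weaker bound holds without perfect blockade, for arbitrary Rydberg pair shifts. Summing over single atoms gives $|\langle A\rangle|\le\sqrt{\langle n_0\rangle\langle n_R\rangle}$. If $\langle n_R\rangle\le\nu$ at all times, then $|dW/dt|\le2\Omega\sqrt{\nu W}$, and

$$
T\ge\frac{\sqrt N-\sqrt W}{\Omega\sqrt\nu}.
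$$

Beating the $\sqrt N$ scaling therefore requires many simultaneous Rydberg excitations.

## Appendix B: Classical trajectories

**The ideal trajectory.** Reflection in the equatorial plane fixes every axis and reverses the sign in Eq. (3). It is therefore enough to treat input $0$.

At the start of segment $j$, the horizontal part of $\mathbf u$ has length $\sqrt{1-z_{j-1}^2}>1-z_j$. An axis satisfying Eq. (5) thus exists.

During the segment, $|\mathbf u-\mathbf a_j|=\sqrt{2z_j}$ is constant. The vector $\mathbf u$ climbs a vertical circle of radius $r_j\ge z_j$, centered at height zero, with angular velocity $1/\sqrt{2z_j}$. It reaches height $z_j$ after turning through

$$
\theta_j=\int_{z_{j-1}}^{z_j}\frac{dz}{\sqrt{r_j^2-z^2}}=\frac{\tau_j}{\sqrt{2z_j}} .
$$

Since $z_K=1$, it ends at the north pole.

For $0\le z\le z_j$ we have

$$
r_j^2-z^2\ge z_j(2-z_j-z)\ge z(1-z).
$$

The second inequality gives $\sum_j\theta_j\le\int_0^1dz/\sqrt{z(1-z)}=\pi$. With $k=K-j$, the first gives

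$$
\tau_j\le\int_{z_{j-1}}^{z_j}\frac{dz}{\sqrt{1-(z_j+z)/2}}
=\frac4K\left[\sqrt{(k+\tfrac12)^2+\tfrac14}-k\right]
\le\frac1K\left(2+\frac1{2k+1}\right).
$$

Summing over $j$ proves Eq. (6). We also obtain $\tau_j\le3/K$.

**Faulty trajectories.** Call a solution $\mathbf u'$ of Eq. (3) *$q$-faulty* if its sign is an arbitrary piecewise constant function in at most $q$ segments, and is correct in the others.

Write $\omega=1/|\mathbf u-\mathbf a|$ for the ideal trajectory and $\omega'=1/|\mathbf u'-\mathbf a|$ for the faulty one. In a correct segment,

$$
\frac{d}{d\tau}(\mathbf u-\mathbf u')=\omega\,\mathbf a\times(\mathbf u-\mathbf u')+(\omega-\omega')\,\mathbf a\times\mathbf u' .
$$

The first term is orthogonal to $\mathbf u-\mathbf u'$. For the second, use $|\omega-\omega'|\le\omega\omega'|\mathbf u-\mathbf u'|$ and $|\mathbf a\times\mathbf u'|\le1/\omega'$. The distance $|\mathbf u-\mathbf u'|$ then grows at a relative rate of at most $\omega$, so by a factor of at most $e^{\theta_j}$ over the segment.

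In a faulty segment both speeds are at most $1$, so the distance grows by at most $2\tau_j\le6/K$. At all times, therefore,

$$
|\mathbf u-\mathbf u'|\le 6qe^{\pi}/K. \tag{B1}
$$

The ideal trajectory stays at least $\sqrt{2z_1}\ge\sqrt{2/K}$ from the current axis. Choose $K$ so that the right side of Eq. (B1) is less than both $\delta$ and $1/\sqrt{2K}$. Then every $q$-faulty trajectory stays at least $1/\sqrt{2K}$ from the current axis, and ends within $\delta$ of the correct pole.

For the fixed-axis schedule, all trajectories remain on the great circle perpendicular to $\mathbf a$. A correct segment advances the latitude by $\pi/2K$, and a faulty one changes it by at most that amount. With $K=2q+1$, the final height is at least $\sin(\pi/2K)$.

## Appendix C: Propagation of coherent states

Let the register contain $M$ atoms, where $M/N\to1$. Within a segment, write $|m,G\rangle=|m\rangle|G\rangle$ and $|m,R\rangle=|m\rangle|R\rangle$, adding an uncoupled state $|0,R\rangle$ to complete the tensor product.

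For a qubit state $v$ with bright and dark components $v_b,v_d$, define

$$
|v;M\rangle=\sum_m\binom Mm^{1/2}v_b^m\,v_d^{M-m}\,|m\rangle .
$$

The state $|v;M\rangle|G\rangle$ is the product state $v^{\otimes M}$. Multiplication by $e^{-i\theta m}$ gives $|v_\theta;M\rangle$, where $v_\theta$ is $v$ rotated by $-\theta$ about $\mathbf a$.

Put $x=m/N$. Call an $N$-dependent function $F(x)$ *slow* if it satisfies two conditions. It is polynomially bounded in $N$ at the points $m/N$. On each compact subset of $(0,\infty)$, it obeys $|F^{(k)}|\le C_kN^{k/4}$ for all $k\ge0$.

**Lemma.** *Let $F$ be slow, let $\tau$ lie in a bounded real interval, and let $p=|v_b|^2\ge p_0>0$. Put $\theta_0=\tau/(2\sqrt p)$. For every $\epsilon>0$,*

$$
F(x)\,e^{-iN\tau\sqrt x}\,|v;M\rangle=\int_{|\theta-\theta_0|\le\epsilon}w(\theta)\,|v_\theta;M\rangle\,d\theta+O(N^{-\infty}),
$$

*with $|w|\le CN$. The estimates are uniform in $v$, in $\tau$, and over functions $F$ that obey the same bounds.*

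*Proof.* Choose a smooth cutoff $\chi$ that equals $1$ for $|x-p|\le\zeta$ and vanishes for $|x-p|\ge2\zeta$. Take $\zeta<p_0/4$ so small that $|\tau/(2\sqrt x)-\theta_0|\le\epsilon/2$ on its support.

In the state $|v;M\rangle$, the number $m$ is binomially distributed. By Hoeffding's inequality, inserting $\chi$ changes the vector by an exponentially small amount. Fourier inversion gives

$$
\chi F e^{-iN\tau\sqrt x}=\int w(\theta)\,e^{-i\theta m}\,d\theta,\qquad
w(\theta)=\frac N{2\pi}\int\chi F\,e^{iN(\theta x-\tau\sqrt x)}\,dx .
$$

Clearly $|w|\le CN$. For $|\theta-\theta_0|>\epsilon$, the derivative of $\theta x-\tau\sqrt x$ has modulus at least $|\theta-\theta_0|/2$ on the support of $\chi$. Its higher derivatives are bounded independently of $\theta$. Integrating by parts $k$ times yields

$$
|w(\theta)|\le C_k'\,N\left(N^{3/4}|\theta-\theta_0|\right)^{-k}.
$$

These values of $\theta$ therefore contribute $O(N^{-\infty})$. ∎

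Since $2\sqrt p=|\mathbf u-\mathbf a|$, the angle $\theta_0$ is exactly the one given by Eq. (3). We now check that each operation of the protocol has the form covered by the Lemma.

*Drives.* Any part of a drive equals $\sum_\pm e^{\mp iN\tau\sqrt x}|\pm\rangle\langle\pm|$.

*Sweeps.* Up to an $m$-independent shift, the sweep Hamiltonian is

$$
\Omega\sqrt N\left(\sqrt x\sin\varphi\;\sigma_x+\cos\varphi\;\sigma_z\right),\qquad \sigma_z=2n_R-1 .
$$

We have $\Omega\sqrt N\,t_a=N^{1/4}$. Differentiating the propagator $k$ times in $x$ with Duhamel's formula shows that the matrix elements of any part of a sweep are slow.

We also use the adiabatic theorem to all orders [13]. Let $h(y)$, $0\le y\le1$, be a smooth family of Hermitian matrices with a nonzero gap, whose derivatives all vanish at the endpoints. Evolution under $\lambda h$ then maps each eigenvector of $h(0)$ to the corresponding eigenvector of $h(1)$, up to a phase and an error $C_k\lambda^{-k}$ for every $k$. The constants depend only on the gap and on bounds for $h$ and its derivatives.

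Here $\lambda=N^{1/4}$, and the gap is bounded below when $x$ is. A query therefore prepares the intended dressed state with error $O(N^{-\infty})$, uniformly for $x\ge p_0/2$.

*Loss.* After discarding a lost or removed atom, the remaining atoms are in a symmetric state. The jump operator is $L=E\otimes|G\rangle\langle R|$, where $E$ lowers both $m$ and $M$ by one with unit amplitude. The removal step has Kraus operators $P_G$ and $L$. The identity $\binom M{m+1}=\frac M{m+1}\binom{M-1}m$ gives

$$
E|v;M\rangle=v_b\sqrt{\frac M{m+1}}\;|v;M-1\rangle ,
$$

and the prefactor is slow.

**Proposition.** *Fix a schedule and an input. Suppose that all $q$-faulty trajectories stay a fixed positive distance from the current axis. Let $\psi$ be obtained from the decay-free protocol by choosing one Kraus operator at each removal and inserting $L$ or $n_R$ at no more than $q$ times.*

*Then, for every $\epsilon>0$, $\psi$ equals a superposition of product states up to an error $O(N^{-\infty})$. The total absolute weight of this superposition is polynomial in $N$. Its Bloch vectors lie within $\epsilon$ of endpoints of $q$-faulty trajectories. The estimates are uniform in the insertion times. With $q=0$, the same holds for the coherent reset.*

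*Proof.* The register is in $|G\rangle$ at the start of each query. For input $0$, it stays there during steps 1–3, where any insertion gives zero. For input $1$, the data atom is never excited. In both cases the data atom returns to its input state and factors out.

The register undergoes a number of the above operations that is bounded in terms of $K$ and $q$. Apply the Lemma to each operation in turn, with a tolerance $\epsilon'$.

Sweeps, insertions and removals have $\tau=0$, and so move the Bloch vector by at most $\epsilon'$ each. Each part of a drive moves it along Eq. (3) with one of the two signs, up to $\epsilon'$.

In a segment without an insertion, the wrong sign has amplitude $O(N^{-\infty})$ and can be dropped. This follows from the adiabatic theorem, because the component with $x<p_0/2$ is exponentially small. With the coherent reset, the query and its inverse leave only the factor $e^{\mp iN\tau_j\sqrt x}$, up to the same error.

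The flow is Lipschitz away from the axis, so the total displacement from a $q$-faulty trajectory is at most $C\epsilon'$. For small $\epsilon'$ this is less than $\epsilon$, and it also keeps $p$ above a fixed $p_0$ at every step. Finally, a bounded number of polynomial weights and contractions preserves errors of size $O(N^{-\infty})$. ∎

Suppose the endpoints for input $0$ all have height at least $z_*$. Apply Hoeffding's inequality to each product state in the superposition. For every $\epsilon>0$, this gives

$$
\left\|\,\mathbb 1\!\left[n_0<\left(\tfrac{1+z_*}2-\epsilon\right)N\right]\psi\,\right\|=O(N^{-\infty}). \tag{C1}
$$

The mirror statement holds for input $1$.

## Appendix D: Coherent copying gate

Run the optimal schedule with the coherent reset, and fix $0<\eta<1/2$. By Eq. (C1) with $z_*=1$, each branch has at most $\ell=\lfloor\eta N\rfloor$ wrong ancillae, up to an error $O(N^{-\infty})$. Both branch states are known. We remove their remaining wrong components with the recursion of Law and Eberly [14].

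To correct input $1$, first freeze the other branch with $U_d$. In the notation $|n_0;n_1;n_R\rangle$, set

$$
e_{2k}=|k;N-k;0\rangle,\qquad e_{2k-1}=|k-1;N-k;1\rangle .
$$

The pulse $H_0$ couples $e_{2k}$ to $e_{2k-1}$ with strength $\Omega\sqrt k$. The pulse $H_1$ couples $e_{2k-1}$ to $e_{2k-2}$ with strength $\Omega\sqrt{N-k+1}$, which is at least $\Omega\sqrt k$ for $k\le\ell$.

Suppose $e_i$ is the highest occupied state. The pulse that couples it to $e_{i-1}$ populates nothing above $e_i$. With a suitable phase and a duration of at most one $\pi$ pulse, it empties $e_i$. Descending from $i=2\ell$, we reach $e_0=|1\rangle^{\otimes N}$ in a time of at most

$$
\frac\pi\Omega\sum_{k=1}^{\ell}\frac1{\sqrt k}\le\frac{2\pi\sqrt{\eta N}}\Omega .
$$

Undo $U_d$, and correct input $0$ in the same way with the labels $0$ and $1$ exchanged. A phase gate on the data atom fixes the known relative phase of the branches.

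By Eq. (6), the total time is at most

$$
\left(2+\frac{1+\ln K}K+4\pi\sqrt\eta\right)\frac{\sqrt N}\Omega+O(K/\Omega).
$$

Choosing $K$ large and $\eta$ small proves Result 2. ∎

## Appendix E: Decay error

A dissipator with a jump operator of unit norm increases the trace norm by a factor of at most $2$. Its output is traceless. A traceless Hermitian error of trace norm $\varepsilon$ changes any probability by at most $\varepsilon/2$.

*Data decay.* Compare the true evolution with one in which only the ancillae decay. In the comparison evolution, the data atom always returns to its input state. It is excited only for input $0$, and only within intervals of total length $Kt_Q$. Outside these intervals its dissipator annihilates the state.

By Duhamel's formula, the two evolutions give probabilities that differ by at most $K\Gamma t_Q$ for input $0$. They agree for input $1$. Averaging over the inputs gives the first term of Eq. (10).

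*Ancilla decay.* Expand the comparison evolution to order $q$ in the dissipator

$$
\mathcal D\rho=L\rho L^\dagger-\tfrac12\{n_R,\rho\}.
$$

The remainder is a time-ordered integral with $q+1$ factors of $\mathcal D$, separated by quantum channels. It is traceless and Hermitian, with trace norm at most $(2\Gamma T)^{q+1}/(q+1)!$. This gives the second term of Eq. (10).

Each term of order $l\le q$ is an integral over insertion times, with total weight at most $(\Gamma T)^l/l!\le1$. Its integrand is a sum of a bounded number of operators $|\psi\rangle\langle\psi'|$, where $\psi$ and $\psi'$ are vectors of the kind in the Proposition.

Appendix B verifies the hypothesis of the Proposition. It gives $z_*\ge1-\delta^2/2$ in case (a), and $z_*\ge\sin(\pi/2K)$ in case (b). Let $\Pi$ project onto the states with too few correct ancillae. By Eq. (C1),

$$
\left|\operatorname{tr}\left(\Pi|\psi\rangle\langle\psi'|\right)\right|\le\|\Pi\psi\|\,\|\Pi\psi'\|=O(N^{-\infty}).
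$$

All orders up to $q$ thus contribute $O(N^{-\infty})$, which proves Eq. (10). The argument used the atom number only through $M/N\to1$.

The duration is $T=\sum_j\tau_j\sqrt N/\Omega+K(t_Q+t_a)$. Eq. (6) gives the stated value in case (a), after enlarging $K$ if necessary. In case (b), $\sum_j\tau_j=\pi/\sqrt2$. This completes the proof of Result 3. ∎
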